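\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\HH}{{\bf H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Spherical means on the Heisenberg group]{Cone theorems for the spherical mean transform\\ on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the centers at which all spherical means of a compactly supported function on the Heisenberg group $\HH^n$ vanish. We prove the Heisenberg version of the Agranovsky--Quinto cone conjecture for $n\le3$, and for every $n$ if the hypersurface of centers is not too singular.
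\end{abstract}
\maketitle

\section{Introduction}
Let $\HH^n=\C^n\times\R$ be the Heisenberg group, with the product $(z,t)(z',t')=(z+z',t+t'+2\Im z\cdot\bar z')$. The dot always denotes the bilinear product. The spherical means of $f\in C_0(\HH^n)$, a continuous function with compact support, are
\begin{equation}\label{M}
Mf(z,t,\rho)=\int_{|\theta|=1}f\big((z,t)(\rho\theta,0)\big)\,\d\theta .
\end{equation}
Set
\[
S[f]=\{z\in\C^n;\; Mf(z,t,\rho)=0\text{ for all }t\in\R,\ \rho>0\}.
\]
A set $S\subset\C^n$, or the cylinder $S\times\R$, is a \textit{set of injectivity} if $S\subset S[f]$ forces $f=0$. The solution of the heat equation for the sub-Laplacian with initial value $f$ vanishes on $S[f]\times\R$ at all times. The Fourier transform in $t$ turns \eqref{M} into the twisted spherical means on $\C^n$.

We want to describe the sets $S[f]$. In the Euclidean plane, this was done by Agranovsky and Quinto \cite{AQ}: apart from finitely many points, the centers of vanishing circular means form a Coxeter system of lines. They conjectured that in $\R^N$ the centers lie, apart from an algebraic set of codimension two, in a translate of the zero set of a homogeneous harmonic polynomial. This is known when the set of centers is assumed to be a cone \cite{AVZ} and for distributions with finite support \cite{AQ2}; see \cite{AK,Ag} for convex supports and ruled surfaces. To our knowledge the conjecture is open for every $N\ge3$. The main difficulty is to find the vertex.

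The Heisenberg problem was first studied by Agranovsky and Rawat \cite{AR}, who proved injectivity for boundaries of bounded domains under a decay condition. Narayanan and Thangavelu \cite{NT} treated spheres in $L^p$ spaces. For the twisted means, Srivastava treated Coxeter systems \cite{Sr1} and complex cones \cite{Sr2}. In those results the geometry of $S$ is prescribed, and we know of no earlier description of $S[f]$ for a general $f$.

We give such a description for $n\le3$: the hypersurface part of $S[f]$ is a harmonic complex cone. The cases $n=2,3$, where the centers range over $\R^4$ and $\R^6$, are the main ones, since curved cones do occur there. In every dimension we get the same conclusion if the complexified hypersurface has a singular set of dimension at most $n$.

The strategy resembles that of Stefanov's support theorems for the light ray transform \cite{St}. There, Fubini's theorem assembles the rays into the level sets of a phase function, and the data become an FBI transform of $f$. That transform cannot be exponentially small at a boundary point of the support, in the conormal direction, by the Sato--Kawai--Kashiwara theorem. We assemble the spheres in \eqref{M}, which have codimension two, into the level sets of a complex phase, and obtain an FBI transform as well. It tests $f$ only in the direction of the contact form, which need not be conormal to the support anywhere. We therefore compare the transform with its true exponential rate of growth, a plurisubharmonic function $\sigma$, and localize at complex points. The gradient of $\sigma$ turns out to be a vertex of a complex slice of $S[f]$. It then remains to show that the slices have a common vertex.

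We use several known ideas. The moment polynomials, and the fact that the first of them is harmonic, go back to Lin and Pinkus and to \cite{AQ}. FBI transforms with plurisubharmonic weights are due to Sj\"ostrand \cite{Sj}, and $\sigma$ is an element of a limit set in the sense of \cite{Si}. The proof of Lemma~\ref{lemma_vertex} is a maximum term argument of Wiman--Valiron type.

The unit circle in $\C$ shows the mechanism. Its complexification is $z\zeta=1$, and the slice over $z$ is the point $1/z$. If the circle were in $S[f]$, our argument would give, for every $b\ne0$, a subharmonic function $\sigma_b$ on $\C$ with $2\partial\sigma_b=b/z$. For $b=1$ this is $\log|z|$, but for $b=-1$ there is no such function.

Our result is incomplete for $n\ge4$, where certain very singular hypersurfaces are not covered; see the comment after Theorem~\ref{thm_all}. Also, the proof uses large frequencies in $t$. It does not apply to the twisted means with a single frequency, and it does not prove the Euclidean conjecture.

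\section{Main results}
We write polynomials on $\C^n=\R^{2n}$ as $P(z,\bar z)$, where $P(z,\zeta)$ is a polynomial on $\C^{2n}$. We call $P$ \textit{bihomogeneous} if it is homogeneous in $z$ and in $\zeta$ separately.

\subsection{The groups $\HH^1$, $\HH^2$ and $\HH^3$}
\begin{definition}
A harmonic cone is a set $c+\{z;\;h(z,\bar z)=0\}$, where $c\in\C^n$ and $h\ne0$ is a bihomogeneous harmonic polynomial.
\end{definition}

\begin{theorem}\label{thm_main}
Let $n\le3$ and $0\ne f\in C_0(\HH^n)$. Then $S[f]$ is contained in the union of a harmonic cone and a real algebraic set of dimension at most $2n-2$. Conversely, for every $n$, no harmonic cone is a set of injectivity.
\end{theorem}

\begin{corollary}\label{cor}
(a) For $n\le3$, a connected real analytic hypersurface in $\C^n$ is a set of injectivity if and only if it lies in no harmonic cone.

(b) A subset of $\C$ is a set of injectivity for $\HH^1$ if and only if it is infinite.
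\end{corollary}

\subsection{Arbitrary dimension}
A polynomial is \textit{real} if $P(z,\bar z)\in\R$, or equivalently, $P(z,\zeta)=\overline{P(\bar\zeta,\bar z)}$. It then has the same degree in $z$ and in $\zeta$, which we denote by $k$.

\begin{definition}
A non-constant polynomial $P$ is stationary if it is a product of pairwise non-proportional irreducible real polynomials, each changing sign on $\C^n$, and $\{P(z,\bar z)=0\}\subset S[f]$ for some $0\ne f\in C_0(\HH^n)$. Its rank $r$ is the dimension of the span of $\partial_{\zeta_1}P,\dots,\partial_{\zeta_n}P$ over the field of rational functions of $z$.
\end{definition}

Clearly, $1\le r\le n$. The factors of $P$ remain irreducible over $\C$, since otherwise they would be of the form $\pm|q|^2$. By Lemma~\ref{lemma_alg} below, the hypersurface part of $S[f]$ is empty or is the zero set of a stationary polynomial.

\begin{theorem}\label{thm_all}
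Let $P$ be stationary. Assume one of the following:

(i) $r=n$ or $r\le2$;

(ii) the singular set of $\{P=0\}\subset\C^{2n}$ has complex dimension at most $n$;

(iii) $P$ is homogeneous about some point of $\R^{2n}$.

\noindent Then for some $c\in\C^n$, the polynomial $P(z+c,\zeta+\bar c)$ is bihomogeneous and divides a non-zero bihomogeneous harmonic polynomial.
\end{theorem}

Condition (i) always holds if $n\le3$. A counterexample for $n\ge4$ would need $3\le r\le n-1$. We do not know whether one exists.

\section{Microlocal analysis of the spherical means}
\subsection{Moments}
We denote the integration variable by $(y,s)\in\HH^n$ and set $w=(|y|^2+\i s)/2$. For $z\in\C^n$, let
\[
\phi_z(y,s)=|z|^2-2(z\cdot\bar y-w)=|y-z|^2+\i(s-2\Im z\cdot\bar y).
\]
Then $\phi_z((z,0)(y,s))=|y|^2+\i s$, so the sphere in \eqref{M} is the level set $\phi_z=\rho^2+\i t$. By Fubini's theorem, for every continuous $g$,
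\[
\int g(\phi_z)f\,\d y\,\d s=\iint g(\rho^2+\i t)Mf(z,t,\rho)\rho^{2n-1}\,\d\rho\,\d t .
\]
By the Weierstrass theorem, $z\in S[f]$ if and only if all polynomials
\[
Q_{j,l}(z,\zeta)=\int(z\cdot\bar y-w)^j(\zeta\cdot y-\bar w)^lf\,\d y\,\d s,\qquad j,l\ge0,
\]
vanish at $(z,\bar z)$.

\begin{lemma}\label{lemma_alg}
Let $f\ne0$. Then some $Q_{j,l}$ is a non-zero harmonic polynomial. The set $S[f]$ is the union of a real algebraic set of dimension at most $2n-2$ and of $\{P(z,\bar z)=0\}$, where $P=1$ or $P$ is stationary. Every stationary polynomial whose zero set lies in $S[f]$ divides all $Q_{j,l}$.
\end{lemma}

\begin{proof}
If all $Q_{j,l}$ vanish, then $f$ is orthogonal to all polynomials in $y,\bar y,w,\bar w$, so $f=0$. Since $|y|^2=w+\bar w$, we have
\[
\partial_z\cdot\partial_\zeta Q_{j,l}=l(z\cdot\partial_z-j)Q_{j,l-1}+j(\zeta\cdot\partial_\zeta-l)Q_{j-1,l}.
\]
Hence a non-zero $Q_{j,l}$ with the least $j+l$ is harmonic. In particular, $S[f]$ is a proper real algebraic set. An irreducible real polynomial changes sign if and only if its real zero set has codimension one, and then it generates the ideal of that set \cite[Theorem~4.5.1]{BCR}. The remaining statements follow by decomposing $S[f]$ into irreducible components.
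\end{proof}

From now on, $P$ is stationary and $f$ is a corresponding function.

\subsection{Reduction to an FBI transform}
For $Z=(\xi,b)\in\C^n\times\C$, set
\[
T_\alpha(Z)=\int e^{\xi\cdot\bar y-bw}y^\alpha f\,\d y\,\d s .
\]
This is an entire function of exponential type. For $b>0$ and $\xi=bz$, the exponential equals $e^{b|z|^2/2}e^{-b\phi_z/2}$. So $T_\alpha$ is an FBI transform of $y^\alpha f$ with large parameter $b$.

\begin{lemma}\label{lemma_FBI}
There is $p$ such that $T=(T_\alpha)_{|\alpha|=p}$ is not identically zero and, for all $Z=(\xi,b)$ with $b\neq0$,
\begin{equation}\label{div}
P(\xi/b,\zeta)\quad\text{divides}\quad\Phi(Z;\zeta):=\sum_{|\alpha|=p}\frac{p!}{\alpha!}(\zeta-\partial_\xi)^\alpha T_\alpha(Z)\quad\text{in }\C[\zeta].
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_l(Z;\zeta)=\int e^{\xi\cdot\bar y-bw}(\zeta\cdot y-\bar w)^lf\,\d y\,\d s$. Then
\[
\Phi_l(bz,b;\zeta)=\sum_j\frac{b^j}{j!}Q_{j,l}(z,\zeta).
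\]
For fixed $z$, all terms lie in the finite dimensional space of the multiples of $P(z,\cdot)$ of degree at most $l$, and so does the sum. Let $p$ be the least index with $\Phi_p\not\equiv0$. Since $(\zeta-\bar y)\cdot y=(\zeta\cdot y-\bar w)-w$,
\[
\Phi=\int e^{\xi\cdot\bar y-bw}\big((\zeta-\bar y)\cdot y\big)^pf\,\d y\,\d s=\sum_{l=0}^p\binom pl\partial_b^{p-l}\Phi_l=\Phi_p .
\]
This proves both claims.
\end{proof}

\subsection{The vertices of the complex slices}
Set
\[
V(z)=\{v\in\C^n;\;(\zeta-v)\cdot\partial_\zeta P(z,\zeta)=kP(z,\zeta)\text{ for all }\zeta\}.
\]
By Euler's identity, $v\in V(z)$ if and only if $P(z,\cdot)$ is homogeneous of degree $k$ in $\zeta-v$. The set $V(z)$ is a complex affine subspace, a priori possibly empty.

Let $T\not\equiv0$ be any entire vector function of exponential type satisfying \eqref{div}. The functions
\[
\sigma^N(Z)=N^{-1}\log|T(NZ)|
\]
are plurisubharmonic, and $\sigma^N\le C|Z|+C/N$. If $T(Z_*)\ne0$, then $\sigma^N(Z_*/N)\to0$, so $\sigma^N$ does not tend to $-\infty$ locally uniformly. By \cite[Theorem~4.1.9]{H}, a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $\sigma\le C|Z|$. Along that subsequence, to which we restrict $N$,
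\begin{equation}\label{Hart}
\limsup_{N\to\infty}\,\sup_K\sigma^N\le\sup_K\sigma\quad\text{for every compact }K .
\end{equation}
Like every subharmonic function not identically $-\infty$, $\sigma$ belongs to $W^{1,1}_{\rm loc}$.

\begin{lemma}\label{lemma_vertex}
We have $2\partial_\xi\sigma(\xi,b)\in V(\xi/b)$ for almost all $(\xi,b)$.
\end{lemma}

\begin{proof}
Fix $Z_0=(\xi_0,b_0)$ so that $b_0\ne0$, the polynomial $P(\xi_0/b_0,\cdot)$ has degree $k$, and $\sigma$ is differentiable at $Z_0$ in the $L^1$ sense. Almost every point has those properties, see \cite[Section~6.1]{EG}. Set
\[
\ell(\omega)=2\partial\sigma(Z_0)\cdot\omega,\qquad\tau(\omega)=\sigma(Z_0+\omega)-\sigma(Z_0)-\Re\ell(\omega).
\]
Define $\tau^N$ in the same way, replacing only the first term by $\sigma^N(Z_0+\omega)$. The mean of $|\tau|$ over the ball $B_\rho=\{|\omega|\le\rho\}$ is $o(\rho)$. Since $\tau$ is subharmonic, we also have $\sup_{B_\rho}\tau\le o(\rho)$.

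Given $\eps>0$, choose $\rho<\eps$ so that $\tau\le\eps\rho/8$ on $B_\rho$ and the mean of $\tau$ over $B_{\rho/4}$ is at least $-\eps\rho/8$. Let $\omega_N$ be a maximum point of $\tau^N(\omega)-\eps|\omega|$ on $B_\rho$. Averaging over $B_{\rho/4}$ shows that the maximum is at least $-3\eps\rho/8-o(1)$ as $N\to\infty$. For $3\rho/4\le|\omega|\le\rho$, the same function is at most $-5\eps\rho/8+o(1)$, by \eqref{Hart}. Therefore $|\omega_N|<3\rho/4$ for large $N$.

Fix such an $N$ with $N\rho/4>1/\eps$, and set $Z_\eps=N(Z_0+\omega_N)$. Then $T(Z_\eps)\ne0$. Comparing the values at $\omega_N+\omega/N$ and at $\omega_N$, we see that
\[
G_\eps(\omega)=e^{-\ell(\omega)}T(Z_\eps+\omega)/|T(Z_\eps)|
\]
satisfies $|G_\eps(0)|=1$, and $|G_\eps(\omega)|\le e^{\eps|\omega|}$ for $|\omega|\le1/\eps$. By the theorems of Montel and Liouville, $G_\eps$ converges locally uniformly, along some sequence $\eps\to0$, to a constant unit vector $(a_\alpha)$. The derivatives converge as well. With $v=2\partial_\xi\sigma(Z_0)$, we get
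\[
\frac{\Phi(Z_\eps;\zeta)}{|T(Z_\eps)|}\longrightarrow\sum_{|\alpha|=p}\frac{p!}{\alpha!}a_\alpha(\zeta-v)^\alpha .
\]
The divisors in \eqref{div} at $Z=Z_\eps$ converge to $P(\xi_0/b_0,\cdot)\ne0$. The quotients are therefore bounded, and $P(\xi_0/b_0,\cdot)$ divides the limit. That limit is a non-zero homogeneous polynomial in $\zeta-v$, so each of its divisors is homogeneous in $\zeta-v$. Thus $v\in V(\xi_0/b_0)$.
\end{proof}

\begin{proposition}\label{pr_sigma}
For every $b\ne0$ there is a plurisubharmonic function $\sigma_b\in W^{1,1}_{\rm loc}(\C^n)$ such that
\begin{equation}\label{adm}
\sigma_b(z)\le C_b(1+|z|),\qquad2\partial\sigma_b(z)\in bV(z)\quad\text{for almost all }z .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma_vertex} and Fubini's theorem, $\sigma_b(z)=\sigma(bz,b)$ works for almost all $b$. Every $b\ne0$ is a sum $b_1+b_2$ of two such values. Since $V(z)$ is affine, we can take $\sigma_b=\sigma_{b_1}+\sigma_{b_2}$.
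\end{proof}

Property \eqref{adm} is preserved by unitary changes of coordinates. It is also preserved when we replace $P$ by $P(z+c,\zeta+\bar c)$ and $\sigma_b$ by $\sigma_b(z+c)-\Re(b\bar c\cdot z)$. We use such motions freely.

The linear system defining $V(z)$ has coefficients polynomial in $z$, and it is solvable for almost all $z$. Hence for generic $z$, i.e., outside a proper complex algebraic set, $V(z)$ is non-empty and has codimension $r$. Then $P(z,\cdot)$ is a form of degree $k$ in $r$ affine functions defining $V(z)$. By Gauss's lemma, this form has no repeated factors for generic $z$.

\section{Proofs of the cone theorems}
We call $v$ a \textit{common vertex} if $v\in V(z)$ for almost all $z$, and therefore for all $z$.

\subsection{Two criteria for a common vertex}
\begin{lemma}\label{lemma_full}
If $P$ depends on $z_1,\dots,z_r,\zeta_1,\dots,\zeta_r$ only, in particular if $r=n$, then there is a common vertex.
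\end{lemma}

\begin{proof}
Write $z=(z',z'')$ with $z'\in\C^r$. For generic $z$, we have $V(z)=\{v(z')\}\times\C^{n-r}$. Restrict $\sigma_{\pm1}$ to a slice $z''=\text{const}$. On almost every slice, $2\partial_{z'}\sigma_{\pm1}=\pm v$, so $\sigma_1+\sigma_{-1}$ is constant. Both terms are subharmonic, hence harmonic. A harmonic function bounded above by $C(1+|z'|)$ is affine. Therefore $v$ is constant.
\end{proof}

By a \textit{Hermitian quadric} we mean a real polynomial of degree at most one in $z$ and in $\zeta$.

\begin{lemma}\label{lemma_Herm}
Assume that there are Hermitian quadrics $H_1,\dots,H_m$ so that for generic $z$, the set $V(z)$ is the common zero set of the $H_j(z,\cdot)$. Then there is a common vertex.
\end{lemma}

\begin{proof}
Write one of the quadrics as $H=X(z)\cdot\zeta+a(z)$, where
\[
X(z)=Bz+\beta,\qquad a(z)=\bar\beta\cdot z+\gamma,\qquad B^*=B,\quad\gamma\in\R .
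\]
The flow of $\dot z=\i X(z)$ consists of Euclidean motions. The derivative of a real function $u$ along it is $Du=\Re(\i X\cdot2\partial u)$. By \eqref{adm}, $X\cdot2\partial\sigma_b=-ba$. Since $X\cdot\bar z+a$ is real, we get
\begin{equation}\label{D}
D\sigma_b=\Im(ba),\qquad D(|z|^2/2)=\Im a .
\end{equation}
Thus the measure $e^{\sigma_1(z)-|z|^2/2}\,\d z$ is invariant under the flow. It is positive and non-zero, and it has finite moments by \eqref{adm}. Its barycenter is therefore a fixed point of the flow. This point does not depend on which $H_j$ we chose. Move it to the origin; then $\beta=0$ for each of the quadrics.

Now take $b=\i$ in \eqref{D} to get $D\sigma_\i=\gamma$. The flow preserves the unit ball and the Lebesgue measure, so integration over the ball gives $\gamma=0$. Hence $H_j(z,0)=0$ for all $j$, and $0$ is a common vertex.
\end{proof}

\subsection{Polynomials of rank at most two}
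\begin{lemma}\label{lemma_two}
If $r\le2$, then there is a common vertex.
\end{lemma}

\begin{proof}
If $r=1$, then $P(z,\cdot)$ is a $k$-th power of an affine function, so $k=1$. Lemma~\ref{lemma_Herm} applies with $H_1=P$.

Let $r=2$; then $k\ge2$. Let $\mathcal A$ be the space of affine functions of $\zeta$. Set $\tilde P(Z)=b^kP(\xi/b,\cdot)$, which is a homogeneous polynomial of degree $k$ in $Z=(\xi,b)$ with values in $\operatorname{Sym}^k\mathcal A$. For generic $Z$, the functions vanishing on $V(\xi/b)$ form a plane $W(Z)\subset\mathcal A$, which depends rationally on $Z$. We represent it by a bivector $\Pi(Z)\in\Lambda^2\mathcal A$ whose coordinates are homogeneous polynomials of some degree $d$, with no common factor. The zero set $\Sigma$ of $\Pi$ has codimension at least two in $\C^{n+1}$. The plane $W(Z)$ extends holomorphically to all $Z\notin\Sigma$, and $\tilde P(Z)\in\operatorname{Sym}^kW(Z)$ there.

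Factor the binary form $\tilde P(Z)$ as $l_1\cdots l_k$ with $l_j\in W(Z)$. Its discriminant
\[
\delta(Z)=\prod_{i<j}\big(l_i\wedge l_j/\Pi(Z)\big)^2
\]
is holomorphic outside $\Sigma$, so it extends to an entire function. It is not identically zero, and it is homogeneous of degree $(2-d)k(k-1)$. Therefore $d\le2$. If $d\le1$, then the range of $\Pi$ spans a space of decomposable bivectors, so any two of the planes $W(Z)$ have a line in common. Then either they all lie in one three dimensional space, or they all contain one line. This leaves three cases.

\textit{Case 1: $d=2$.} Then $\delta$ is a non-zero constant. The $k$ lines $\C l_j$ form an unramified covering of $\C^{n+1}\setminus\Sigma$, which is simply connected. So the covering is trivial, and the hypersurface $\tilde P=0$ has $k$ irreducible components, each of degree one in $\zeta$. The irreducible factors of $P$ are real, hence they are Hermitian quadrics. Their common zero set over a generic $z$ is $V(z)$, and Lemma~\ref{lemma_Herm} applies.

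\textit{Case 2: all $W(Z)$ lie in a three dimensional space $W_0$.} A common zero of the functions in $W_0$ is a common vertex. If there is none, then $1\in W_0$. After a unitary change of coordinates, $P$ then depends on $\zeta$ through $\zeta_1,\zeta_2$ only. Being real, it depends on $z$ through $z_1,z_2$ only, and Lemma~\ref{lemma_full} applies.

\textit{Case 3: $d=1$, and all $W(Z)$ contain some $e\ne0$.} The function $e$ vanishes on $V(z)$, so it is not constant. After a motion, we may assume that $e=\zeta_1$. Then $\Pi(Z)=\zeta_1\wedge A(Z)$, where $A(Z)\in\mathcal A$ is linear in $Z$ and independent of $\zeta_1$, and the coefficients of $A$ have no common factor. We have $\tilde P|_{\zeta_1=0}=\kappa(Z)A^k$, with $\kappa$ rational and homogeneous of degree zero. By Gauss's lemma, $\kappa$ is a polynomial, hence a constant. It is not zero, since $\zeta_1$ is not a factor of $P$.

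Put $b=1$ and write $z=(z_1,z')$, $\zeta=(\zeta_1,\zeta')$, and $A=A'(z',\zeta')+z_1L(\zeta')$. The polynomial $\kappa A'^k=P|_{z_1=\zeta_1=0}$ is real. So the values of the polynomial $A'(z',\bar z')$ lie on finitely many real lines through the origin, and therefore on a single one. After multiplying $A$ by a non-zero constant, we may assume that $A'$ is real. Then
\[
H_1=z_1\zeta_1,\qquad H_2=A'(z',\zeta')+z_1L(\zeta')+\zeta_1\overline{L(\bar z')}
\]
are Hermitian quadrics. For generic $z$, their common zero set is $\{\zeta_1=A=0\}=V(z)$, and Lemma~\ref{lemma_Herm} applies.
\end{proof}

\subsection{End of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm_all}]
We show first that there is a common vertex. Under assumption (i), this follows from Lemmas~\ref{lemma_full} and \ref{lemma_two}.

Assume (ii). If $k=1$, then $r=1$. Let $k\ge2$. Near a generic $z$, we can write $P$ as a form of degree $k$ in $r$ affine functions defining $V(z)$, with everything holomorphic in $z$. So $P$ and its differential vanish on the variety $\{\zeta\in V(z)\}$, which has dimension $2n-r$ there. Then $r=n$. In both cases, (i) holds.

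Assume (iii). After a left translation of $f$, we may assume that $P$ is homogeneous in $(z,\zeta)$. For $\mu\ne0$, replace $T(\xi,b)$ by $T(\mu\xi,\mu^2b)$. Then $\Phi$ is replaced by $\mu^p\Phi(\mu\xi,\mu^2b;\zeta/\mu)$. This is divisible by $P(\xi/(\mu b),\zeta/\mu)$, a constant multiple of $P(\xi/b,\zeta)$. Hence every Taylor coefficient of $T(\mu\xi,\mu^2b)$ with respect to $\mu$ satisfies \eqref{div}. Those coefficients are polynomials in $Z$, and one of them is non-zero. For a non-zero polynomial, $\sigma=0$. By Lemma~\ref{lemma_vertex}, $0$ is a common vertex.

In all cases, denote the common vertex by $\bar c$. Then $P(z+c,\zeta+\bar c)$ is homogeneous in $\zeta$. Being real, it is homogeneous in $z$ as well. By Lemma~\ref{lemma_alg}, it divides a non-zero harmonic polynomial. It therefore divides each bihomogeneous component of that polynomial, and those components are harmonic.
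\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The first statement follows from Lemma~\ref{lemma_alg} and Theorem~\ref{thm_all}(i). For the converse, we may assume that $c=0$, by left invariance. Take $f(y,s)=h(y,\bar y)\chi(|y|^2,s)\not\equiv0$ with $\chi\in C_0^\infty(\R^2)$, and let $h(z,\bar z)=0$. The average of $h$ over the stabilizer of $z$ in $U(n)$ is zero. This is clear for $z=0$. For $z\ne0$, the average vanishes at $z$ and is a multiple of the zonal harmonic with pole $z/|z|$, which does not vanish there \cite[Section~12.2]{Ru}. Since $\phi_z$ is invariant under the stabilizer, $z\in S[f]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) If the hypersurface lies in $S[f]$ with $f\ne0$, then an open part of it lies in a harmonic cone, by Theorem~\ref{thm_main}. By analyticity, all of it does. The converse is part of the same theorem.

(b) For $n=1$, a harmonic cone contains at most one point, so $S[f]$ is finite when $f\ne0$. Conversely, let $S$ be finite. The distributions of order at most $m$ supported at the identity form a space of dimension $\binom{m+3}3$. For each $z$, their push-forwards under $\phi_z$ lie in a space of dimension $\binom{m+2}2$. So for large $m$, there is such a distribution $u\ne0$ which annihilates all polynomials in $\phi_z,\bar\phi_z$, for each $z\in S$. Those polynomials are the left translates by $(z,0)$ of the $U(1)$-invariant polynomials. This space is preserved by right convolution with $U(1)$-invariant test functions. Hence $S\subset S[u*\chi]$ for each $U(1)$-invariant $\chi\in C_0^\infty(\HH^1)$. Letting $\chi$ run over an approximate identity, we find one with $u*\chi\ne0$.
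\end{proof}

\end{document}
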